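\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rf}{{\mathrm{ref}}}

\numberwithin{equation}{section}

\title{A short proof of the quenched CLT for ancestral lineages of
  logistic branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
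  Birkner, Depperschmidt and Schl\"uter proved that an ancestral lineage
  in a stationary logistic branching random walk of high density obeys a
  quenched central limit theorem. We give a short proof of this result
  which treats all dimensions at once and needs no regeneration times.

  An expansion in time yields a linear renewal equation, driven by
  martingale noise, for an approximation of the quenched characteristic
  function. One second moment estimate shows that the noise is
  negligible. Apart from symmetry, the argument only requires that the
  transition kernels are close to a deterministic kernel and exponentially
  well approximated by local functions of independent variables, both in
  $L^1$. We check this directly for the logistic model and for random
  walks in oriented percolation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Pick an individual from a spatial population in equilibrium and record
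where its parent, its grandparent and its earlier ancestors lived. Given
the history of the local population sizes, these positions form a Markov
chain, that is, a random walk in a dynamic random environment. We study
this walk for the \emph{logistic branching random walk} of Birkner and
Depperschmidt \cite{BD07}. At high density, Birkner, \v{C}ern\'y and
Depperschmidt \cite{BCD16} proved an annealed central limit theorem (see
\cite{Osw25} for a related model), and Birkner, Depperschmidt and
Schl\"uter \cite{BDS24} proved the quenched one.

The proof in \cite{BDS24} is the only one known to us. It extends the
regeneration construction of \cite{BCD16} to two walks in a common
environment and, following \cite{BCDG13}, couples them with two walks in
independent environments. Separation estimates, a further argument for
$d=1$ and a transfer to coarse-grained models complete the proof. The main
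obstacle is that the walk runs against the time direction of the
population. What it has seen therefore carries information about
arbitrarily distant parts of the environment still ahead of it.

Our purpose is to prove the same theorem without removing this information
along the path. We expand the product of the transition kernels into signed
pieces which depend on disjoint time intervals. These pieces are
independent by construction, and they are small in $L^2$. The rest is a
Fourier computation for a single walk. We use no result of \cite{BDS24},
and neither the annealed CLT nor the block construction of \cite{BCD16}.
Beyond textbook material, the proof of the main theorem quotes two standard
percolation estimates and, only to identify the equilibrium, the complete
convergence theorem of \cite{BD07}.

Most ingredients have precedents. The expansion is a simple relative of the
lace expansion of Brydges and Spencer \cite{BS85}, which van der Hofstad
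and Holmes \cite{HH12} adapted to self-interacting walks, including
annealed walks in random environments. The closest analogue of our
treatment of the renewal equation is the almost sure CLT of Ioffe and
Velenik \cite{IV13} for stretched polymers in dimension at least four. They
expand a random renewal equation around its mean, following Sinai
\cite{Sin95}, and apply a maximal inequality. Characteristic functions and
martingales were used for environments that are independent in time in
\cite{Ber04,Sta04}, and bounding quenched fluctuations by a number of
collisions is familiar from \cite{BS02,RAS05}. Quenched CLTs for weak
disorder with dependence in time were proved, under hypotheses different
from ours, by Dolgopyat, Keller and Liverani \cite{DKL08} with transfer
operators and by Bricmont and Kupiainen \cite{BK09} by renormalisation. For
the population we follow the strategy of \cite{BD07}: compare it with a
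deterministic lattice map and with oriented percolation, and use
contraction near the fixed point.

\section{Models and main results}
\label{sec:results}

We state three quenched CLTs.
\begin{itemize}
\item Theorem~\ref{thm:main} concerns the logistic model and is the main
  result of \cite{BDS24}.
\item Theorem~\ref{thm:perc} concerns the auxiliary percolation model of
  that paper. Here it is a by-product.
\item Theorem~\ref{thm:general} is a general criterion from which we deduce
  the other two.
\end{itemize}
Throughout, $d\ge1$ is arbitrary. The symbols $\norm{\cdot}$, $\abs{\cdot}$
and $\norm{\cdot}_1$ stand for the supremum, Euclidean and $\ell^1$ norms.
A kernel $K$ on $\Z^d$ has \emph{range} $R$ if $K(x,y)=0$ for
$\norm{x-y}>R$.

\subsection{Logistic branching random walk}
\label{sec:lbrw}

The parameters are a number $m>1$ and two symmetric, translation invariant
kernels on $\Z^d$. The \emph{migration kernel} $p$ is stochastic, has range
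$R_p\ge1$, and is aperiodic, which as in \cite{BD07} includes
irreducibility. The \emph{competition kernel} $\lambda$ is non-negative,
has range $R_\lambda$, and satisfies $\lambda_0\coloneqq\lambda_{00}>0$.
Put
\[
  f(y;\eta)\coloneqq\eta(y)\Bigl(m-\sum_z\lambda_{yz}\eta(z)\Bigr)^+,
  \qquad F(x;\eta)\coloneqq\sum_y p_{yx}f(y;\eta).
\]
The population $(\eta_n)$ is the Markov chain on $\Z_+^{\Z^d}$ in which,
given $\eta_n$, the numbers $\eta_{n+1}(x)$ are independent Poisson
variables with means $F(x;\eta_n)$.

\begin{assumption}[High density]
  \label{ass:lbrw}
  We have $m\in(1,3)$, $\sum_{x\ne0}\lambda_{0x}\le a^*\lambda_0$ and
  $\sum_x\lambda_{0x}\le\lambda^*$, where $a^*=a^*(m,p)>0$ and
  $\lambda^*=\lambda^*(m,p,R_\lambda)>0$ are small enough.
\end{assumption}

As in \cite{BD07,BDS24}, the thresholds are not explicit. We take them so
small that \cite[Corollary~4]{BD07} applies: there is a unique non-trivial
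extremal invariant law $\bar\nu$, and the law of $\eta_n$, conditioned on
non-extinction, converges to $\bar\nu$. Let $\eta=(\eta_n)_{n\in\Z}$ be the
stationary chain with marginal $\bar\nu$. Given $\eta$ with $\eta_0(0)>0$,
the \emph{ancestral lineage} is the Markov chain with $X_0=0$ and
\begin{equation}
  \label{eq:lineage}
  P_\eta(X_{n+1}=y\mid X_n=x)=\frac{p_{yx}f(y;\eta_{-n-1})}{F(x;\eta_{-n-1})}.
\end{equation}
If the denominator vanishes, we read the fraction as $p_{xy}$. This choice
is immaterial, because the lineage only visits occupied sites, where the
denominator is positive.

\begin{theorem}[Quenched CLT, {\cite[Theorem~2.2]{BDS24}}]
  \label{thm:main}
  Under Assumption~\ref{ass:lbrw} there is a centred normal law $\Phi$ on
  $\R^d$ with positive definite covariance such that, for almost every
  $\eta$ and all bounded continuous $g\colon\R^d\to\R$,
  \[
    E_\eta\bigl[g(X_n/\sqrt n)\bigr]\xrightarrow{n\to\infty}\int g\,d\Phi .
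  \]
\end{theorem}

We refer to this conclusion, for any walk in a random environment, as the
\emph{quenched CLT}.

\subsection{Random walks in oriented percolation}
\label{sec:perc}

Declare the sites of $\Z^d\times\Z$ \emph{open} independently with
probability $p_\omega$. A \emph{backward path} from $(x,n)$ is a sequence
$(x_j,n-j)$, $j=0,1,\dots$, with $x_0=x$ and $\norm{x_{j+1}-x_j}\le1$. A
site is \emph{wet} if an infinite backward path of open sites starts there,
and \emph{dry} otherwise.

Fix $R\in\N$ and a symmetric, translation invariant stochastic kernel
$\kappa_\rf$ of range $R$ with non-singular covariance. Let $\kappa_n$,
$n\ge0$, be stochastic kernels of range $R$ such that $\kappa_n(x,\cdot)$
is determined by which of the sites $(y,-n)$, $\norm{y-x}\le R$, are open
and which are wet. The rule is assumed to commute with space-time shifts
and with the reflection $x\mapsto-x$, and to satisfy
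\[
  \norm{\kappa_n(x,\cdot)-\kappa_\rf(x,\cdot)}_1\le\varepsilon_\rf
  \quad\text{if $(x,-n)$ is wet.}
\]

\begin{theorem}[Quenched CLT in oriented percolation, {\cite[Theorem~2.7]{BDS24}}]
  \label{thm:perc}
  If $\varepsilon_\rf$ and $1-p_\omega$ are small enough in terms of
  $\kappa_\rf$ and $R$, the walk with transition kernels $\kappa_n$
  satisfies the quenched CLT.
\end{theorem}

\subsection{General model}
\label{sec:general}

Let $U=\{U(x,n):x\in\Z^d,\,n\ge0\}$ be a family of independent random
elements, and let $\kappa_n$, $n\ge0$, be stochastic kernels which are
measurable functions of $U$. Given $U$, the walk starts at $X_0=0$ and
moves from $X_n=x$ to $X_{n+1}=y$ with probability $\kappa_n(x,y)$. Here
and in Section~\ref{sec:proof-general}, $p$ may be any symmetric,
translation invariant stochastic kernel of finite range with non-singular
covariance.

\begin{assumption}[Local approximation]
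  \label{ass:general}
  For given $R\in\N$ and $\alpha,\varepsilon>0$ there are stochastic
  kernels $\kappa_n^{(r)}$, $n,r\ge0$, with $\kappa_n^{(0)}=p$, such that:
  \begin{enumerate}[(i)]
  \item all $\kappa_n$ and $\kappa_n^{(r)}$ have range $R$;
  \item $\kappa_n^{(r)}(x,\cdot)$ is a function of the $U(y,k)$ with
    $\norm{y-x}\le R(r+1)$ and $n\le k\le n+r$;
  \item the joint law of the array $(\kappa_n^{(r)}(x,y))$ is invariant
    under $n\mapsto n+1$, under spatial translations, and under
    $(x,y)\mapsto(-x,-y)$;
  \item
    $\bE\norm{\kappa_n(x,\cdot)-\kappa_n^{(r)}(x,\cdot)}_1\le\varepsilon e^{-\alpha r}$
    for all $n,r\ge0$ and $x\in\Z^d$.
  \end{enumerate}
\end{assumption}

\begin{theorem}[Quenched CLT for the general model]
  \label{thm:general}
  There is $\varepsilon_0=\varepsilon_0(p,R,\alpha)>0$ such that
  Assumption~\ref{ass:general} with $\varepsilon\le\varepsilon_0$ implies
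  the quenched CLT.
\end{theorem}

No ellipticity is assumed, and $\kappa_n$ may be far from $p$ on a rare
event. This criterion takes over the role of the block framework in
\cite[Section~2.3]{BDS24}. The hypotheses differ, and we make no claim
about that framework.

\paragraph{Outline and proof strategy}
Section~\ref{sec:proof-general} proves Theorem~\ref{thm:general}. In
Section~\ref{sec:proof-main} we obtain $\kappa_n^{(r)}$ for the logistic
model by restarting the population from a constant profile $r$ generations
earlier, and we show that the restart is forgotten exponentially fast. This
gives Theorem~\ref{thm:main}. Section~\ref{sec:proof-perc} deduces
Theorem~\ref{thm:perc}. Auxiliary notation is local to each section.

\section{The general model: Proof of Theorem~\ref{thm:general}}
\label{sec:proof-general}

The proof has three steps.
\begin{enumerate}
\item We approximate the quenched law of $X_{nL}$ by a probability measure
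  $\mu_n$ which only uses the noise before time $nL$, and derive an exact
  renewal equation for $\mu_n$.
\item In Fourier variables the random part of this equation is a sum of
  martingale differences. Its variance up to time $N$ is at most
  $\abs\theta^2S_N$, where $S_N=\sum_{n\le N}\bE\sum_x\mu_n(x)^2$. The same
  estimate, integrated over $\theta$, gives $S_N=O(\sqrt N)$.
\item For $\abs\theta$ of order $N^{-1/2}$ the random part therefore
  vanishes, and Gronwall's inequality yields the Gaussian limit.
\end{enumerate}
For a signed measure $\nu$ write
$\hat\nu(\theta)=\sum_y\nu(y)e^{i\theta\cdot y}$, and let $\hat p$ be the
transform of $p(0,\cdot)$. Fix $\theta_0>0$ and $c_0\in(0,1/2]$ with
\begin{equation}
  \label{eq:phat}
  \abs{\hat p(\theta)}\le1-2c_0\abs\theta^2
  \qquad\text{for }\norm\theta\le\theta_0 .
\end{equation}
For $L\in\N$ put
\[
  V\coloneqq(2RL+1)^d,\qquad \ell\coloneqq5dRL,\qquad
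  \beta\coloneqq2LVe^{-\alpha L}.
\]
Since $V$ and $\ell$ grow polynomially in $L$, we can fix $L$ so that
\begin{equation}
  \label{eq:L}
  (2\ell)^{d+3}(4V)^2\beta^{1/2}\le c_0^2/16 .
\end{equation}
In particular $\beta<1$. We prove the theorem with
$\varepsilon_0\coloneqq e^{-2\alpha L}$.

\subsection{A renewal equation}

Call the variables $U(\cdot,n)$ with $tL\le n<(t+1)L$ \emph{layer $t$}. For
$s>t\ge0$ set
\[
  K_t\coloneqq\kappa_{tL}\cdots\kappa_{tL+L-1},\qquad
  K_t^s\coloneqq\kappa_{tL}^{(r)}\cdots\kappa_{tL+L-1}^{(r)}
  \quad\text{with }r=(s-t-1)L .
\]
These are stochastic kernels of range $RL$, and $K_t^{t+1}=p^L$. The row
$K_t^s(x,\cdot)$ depends only on the variables of layers $t,\dots,s-1$
within distance $RL(s-t)$ of $x$. Replacing the $L$ factors one at a time
and summing over the at most $V$ positions of the walk, we get
\begin{equation}
  \label{eq:K}
  \bE\norm{K_t(x,\cdot)-K_t^s(x,\cdot)}_1
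  \le LV\varepsilon e^{-\alpha L(s-t-1)}\le LVe^{-\alpha L(s-t+1)} .
\end{equation}
Hence
\begin{equation}
  \label{eq:dK}
  \bE\abs{K_t^s(x,y)-K_t^{s-1}(x,y)}\le\beta^{s-t}\qquad\text{for }s\ge t+2 .
\end{equation}
Let $Q_{a,a}$ be the identity, and define
\[
  Q_{a,b}\coloneqq K_a^bK_{a+1}^b\cdots K_{b-1}^b\quad(a<b),
  \qquad \mu_n\coloneqq Q_{0,n}(0,\cdot).
\]
The probability measure $\mu_n$ is measurable with respect to the
$\sigma$-field $\mathcal F_n$ generated by layers $0,\dots,n-1$.

\begin{lemma}[Expansion]
  \label{lem:expansion}
  There are random signed kernels $\Pi_{a,b}$, $0\le a<b$, such that
  \begin{equation}
    \label{eq:renewal}
    Q_{a,b}=\sum_{c=a}^{b-1}Q_{a,c}\Pi_{c,b}
  \end{equation}
  and, with $k=b-a$:
  \begin{enumerate}[(i)]
  \item $\Pi_{a,b}$ has range $RLk$, and $\Pi_{a,b}(x,\cdot)$ depends only
    on the variables of layers $a,\dots,b-1$ within distance $RLk$ of $x$;
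  \item $\bE\,\Pi_{a,b}(x,y)=\pi_k(y-x)$ for an even function $\pi_k$;
  \item $\Pi_{a,a+1}=p^L$, while for $k\ge2$
    \[
      \sum_y\Pi_{a,b}(x,y)=0\qquad\text{and}\qquad
      \bE\norm{\Pi_{a,b}(x,\cdot)}_1^2\le(4V)^{2k}\beta^{k/2}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  We keep track of how far ahead the factors of $Q_{a,b}$ have looked. A
  \emph{horizon} on $[a,b]$ is a non-decreasing integer sequence
  $h_a,\dots,h_{b-1}$ with $t<h_t\le b$. There are at most
  $\binom{2k-1}{k}\le4^k$ horizons. Given one, put $h_{a-1}\coloneqq a$,
  $g_t\coloneqq\max\{h_{t-1},t+1\}$ and
  \[
    W_t\coloneqq
    \begin{cases}
      K_t^{h_t}&\text{if }h_t=g_t,\\
      K_t^{h_t}-K_t^{h_t-1}&\text{if }h_t>g_t .
    \end{cases}
  \]
  In the second case we call $t$ a \emph{jump}. Whatever the value of
  $h_{t-1}$, the sum of $W_t$ over $h_t=g_t,\dots,b$ telescopes to $K_t^b$.
  Summing over $h_{b-1},\dots,h_a$ in this order gives
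  \[
    Q_{a,b}=\sum_hW_aW_{a+1}\cdots W_{b-1}.
  \]
  Call $c\in\{a,\dots,b-1\}$ a \emph{cut} if $h_{c-1}=c$, so that $a$ is
  always a cut. Let $\Pi_{a,b}$ be the same sum restricted to horizons with
  no other cut. A horizon whose last cut is $c$ consists of an arbitrary
  horizon on $[a,c]$ followed by a horizon on $[c,b]$ whose only cut is
  $c$. This proves \eqref{eq:renewal}.

  In a row starting from $x$, the factor $W_t$ is evaluated within distance
  $RL(t-a)$ of $x$ and looks at most $RL(b-t)$ further. This gives (i).
  Assertion (ii) follows from Assumption~\ref{ass:general}(iii), and
  $\Pi_{a,a+1}=K_a^{a+1}=p^L$.

  Now let $k\ge2$ and consider a horizon whose only cut is $a$. Then
  $h_a>a+1=g_a$, so $a$ is a jump. The factor at the last jump has zero row
  sums and is followed only by stochastic kernels. Thus the whole product
  has zero row sums.

  For $a<t<b$ we have $g_t=h_{t-1}$, so $h$ changes only at jumps. If
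  $u\in\{a,\dots,b-1\}$ and $t$ is the last jump not exceeding $u$, then
  $h_t=h_u>u$. Hence the intervals $[t,h_t)$, with $t$ a jump, cover
  $[a,b)$. Take a minimal subcover and number its intervals from left to
  right. By minimality the odd-numbered ones are pairwise disjoint, and so
  are the even-numbered ones. One of these two families has total length at
  least $k/2$. The corresponding factors $W_t$ use disjoint sets of layers
  and are independent. All entries of all factors lie in $[-1,1]$, so
  \eqref{eq:dK} gives, for every path $x=x_a,\dots,x_b$,
  \[
    \bE\prod_{t=a}^{b-1}W_t(x_t,x_{t+1})^2\le\beta^{k/2}.
  \]
  There are at most $V^k$ paths and $4^k$ horizons, and Minkowski's
  inequality completes the proof.
\end{proof}

\subsection{Second moment estimates}

Since $\ell k\le(2\ell)^k$, Lemma~\ref{lem:expansion}(iii) and \eqref{eq:L}
imply
\begin{equation}
  \label{eq:Pi}
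  (\ell k)^{d+3}\,\bE\norm{\Pi_{a,a+k}(x,\cdot)}_1^2\le c_0^2\,16^{-k},
  \qquad k\ge2 .
\end{equation}
For $k\ge2$ the function $\pi_k$ is even and sums to zero, so
$\hat\pi_k(\theta)=\sum_y\pi_k(y)(\cos(\theta\cdot y)-1)$. It vanishes for
$\abs y>\ell k$, and \eqref{eq:Pi} yields
\begin{equation}
  \label{eq:pihat}
  \abs{\hat\pi_k(\theta)}\le\abs\theta^2\sum_y\abs y^2\abs{\pi_k(y)}
  \le c_0\,4^{-k}\abs\theta^2,\qquad k\ge2 .
\end{equation}
We often omit the argument $\theta$. For $1\le k\le n$ put
\[
  Z_{n,k}(x)\coloneqq\sum_y\Pi_{n-k,n}(x,y)e^{i\theta\cdot(y-x)},\qquad
  \xi_{n,k}\coloneqq\sum_x\mu_{n-k}(x)e^{i\theta\cdot x}
  \bigl(Z_{n,k}(x)-\hat\pi_k\bigr).
\]
Then $\bE Z_{n,k}(x)=\hat\pi_k$ and $\xi_{n,1}=0$. The Fourier transform of
\eqref{eq:renewal} reads
\begin{equation}
  \label{eq:fourier}
  \hat\mu_0=1,\qquad
  \hat\mu_n=\sum_{k=1}^n\hat\pi_k\,\hat\mu_{n-k}+\xi_n,
  \qquad\text{where }\xi_n\coloneqq\sum_{k=2}^n\xi_{n,k}.
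\end{equation}
The size of the noise $\xi_n$ is governed by
\[
  q_n\coloneqq\bE\sum_x\mu_n(x)^2,\qquad
  \bar q_n\coloneqq\sum_{k=2}^n2^{-k}q_{n-k},\qquad
  S_N\coloneqq\sum_{n=0}^Nq_n .
\]
Note that $\sum_{n\le N}\bar q_n\le S_N\le N+1$.

\begin{lemma}[Maximal inequality]
  \label{lem:max}
  For all $\theta\in\R^d$ and deterministic
  $\gamma_1,\dots,\gamma_N\in\mathbb C$,
  \[
    \bE\max_{n\le N}\Bigl|\sum_{j=1}^n\gamma_j\xi_j\Bigr|^2
    \le c_0^2\abs\theta^2\sum_{j=1}^N\abs{\gamma_j}^2\bar q_j .
  \]
\end{lemma}

\begin{proof}
  Let $k\ge2$. Because the row sums vanish,
  $\abs{Z_{j,k}(x)}\le\ell k\abs\theta\,\norm{\Pi_{j-k,j}(x,\cdot)}_1$. The
  field $Z_{j,k}$ is $\mathcal F_j$-measurable and independent of
  $\mathcal F_{j-k}$, so $\bE[\xi_{j,k}\mid\mathcal F_{j-k}]=0$. Moreover,
  $Z_{j,k}(x)$ and $Z_{j,k}(x')$ are independent unless
  $\norm{x-x'}\le2RLk$, which leaves at most $(\ell k)^d$ sites $x'$ for
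  each $x$. Expanding the square and using
  $2\mu(x)\mu(x')\le\mu(x)^2+\mu(x')^2$ and \eqref{eq:Pi}, we find
  \[
    \bE\abs{\xi_{j,k}}^2\le(\ell k)^dq_{j-k}\sup_x\bE\abs{Z_{j,k}(x)}^2
    \le c_0^2\,16^{-k}\abs\theta^2q_{j-k}.
  \]
  For $0\le e<k$ let $M_n^{k,e}$ be the sum of $\gamma_j\xi_{j,k}$ over
  $k\le j\le n$ with $j\equiv e\pmod k$. Along this residue class it is a
  martingale. Since $\sum_{k\ge2}\sum_e(k2^k)^{-1}\le1$, the inequalities
  of Cauchy--Schwarz and Doob bound the left-hand side in the lemma by
  \[
    \sum_{k\ge2}\sum_ek2^k\,\bE\max_{n\le N}\abs{M_n^{k,e}}^2
    \le\sum_{k\ge2}4k2^k\sum_{j=k}^N\abs{\gamma_j}^2\,\bE\abs{\xi_{j,k}}^2 .
  \]
  The claim follows because $4k2^k16^{-k}\le2^{-k}$.
\end{proof}

\begin{lemma}[Few collisions]
  \label{lem:collisions}
  There is $C<\infty$ such that $S_N\le C\sqrt N$ for all $N\ge1$.
\end{lemma}

\begin{proof}
  Let $0<\norm\theta\le\theta_0$ and put
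  $\rho\coloneqq1-c_0\abs\theta^2$, so that $\rho\ge1/2$ by
  \eqref{eq:phat}. The mean $\phi_n\coloneqq\bE\hat\mu_n$ solves
  \eqref{eq:fourier} without the noise. By induction
  $\abs{\phi_n}\le\rho^n$, since \eqref{eq:phat} and \eqref{eq:pihat} give
  \[
    \sum_{k=1}^n\abs{\hat\pi_k}\rho^{n-k}
    \le\rho^{n-1}\Bigl(1-2c_0\abs\theta^2
    +c_0\abs\theta^2\sum_{k\ge2}4^{-k}2^{k-1}\Bigr)\le\rho^n .
  \]
  Another induction in \eqref{eq:fourier} shows that
  $\hat\mu_n-\phi_n=\sum_{j=1}^n\phi_{n-j}\xi_j$. By Lemma~\ref{lem:max},
  \[
    \bE\abs{\hat\mu_n}^2=\abs{\phi_n}^2+\bE\abs{\hat\mu_n-\phi_n}^2
    \le\rho^n+c_0^2\abs\theta^2\sum_{j=1}^n\rho^{n-j}\bar q_j .
  \]
  Summing over $n$, and using $\sum_n\rho^n=1/(c_0\abs\theta^2)$ and
  $c_0\le1/2$, we obtain
  \begin{equation}
    \label{eq:sum}
    \sum_{n=0}^N\bE\abs{\hat\mu_n(\theta)}^2
    \le\min\Bigl\{N+1,\frac1{c_0\abs\theta^2}\Bigr\}+\frac{S_N}2 .
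  \end{equation}
  The probability density
  $w(\theta)=\prod_{j=1}^d\theta_0^{-1}(1-\abs{\theta_j}/\theta_0)^+$ has a
  non-negative Fourier transform $\hat w$ with $\hat w(0)=1$. Therefore
  \[
    \int\abs{\hat\mu_n(\theta)}^2w(\theta)\,d\theta
    =\sum_{x,y}\mu_n(x)\mu_n(y)\hat w(x-y)\ge\sum_x\mu_n(x)^2 .
  \]
  Integrating \eqref{eq:sum} against $w$ and using
  $\abs\theta\ge\abs{\theta_1}$ gives
  \[
    \frac{S_N}2\le\frac1{\theta_0}\int_\R
    \min\Bigl\{N+1,\frac1{c_0t^2}\Bigr\}\,dt=O(\sqrt N).\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\emph{Step 1: the covariance.} Put
\[
  \psi(\theta)\coloneqq1-\sum_{k\ge1}\hat\pi_k(\theta)
  =\sum_{k,y}\pi_k(y)\bigl(1-\cos(\theta\cdot y)\bigr),\qquad
  \Sigma\coloneqq\sum_{k,y}\pi_k(y)\,yy^{\mathsf T}.
\]
By \eqref{eq:pihat} both series converge absolutely, and
$\psi(\theta)=\frac12\theta\cdot\Sigma\theta+o(\abs\theta^2)$. By
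\eqref{eq:phat} and \eqref{eq:pihat}, $\psi(\theta)\ge c_0\abs\theta^2$
near the origin. So $\Sigma$ is positive definite.

\medskip\noindent
\emph{Step 2: the limit of $\mu_n$.} Summing \eqref{eq:fourier} over the
times $1,\dots,n$ gives
\[
  \hat\mu_n=1-\psi\sum_{a<n}\hat\mu_a+\sum_{j=1}^n\xi_j
  -\sum_{a<n}\hat\mu_a\sum_{k>n-a}\hat\pi_k .
\]
As $\abs{\hat\mu_a}\le1$, the last term has modulus at most
$\sum_{k\ge2}k\abs{\hat\pi_k}\le\abs\theta^2$. The sequence $(1-\psi)^n$
solves the same equation without the last two terms. By the discrete
Gronwall inequality,
\[
  \max_{n\le N}\abs{\hat\mu_n-(1-\psi)^n}
  \le e^{N\abs\psi}\Bigl(\max_{n\le N}\Bigl|\sum_{j=1}^n\xi_j\Bigr|
  +\abs\theta^2\Bigr).
\]
Fix $u\in\R^d$ and take $\theta=u/\sqrt N$. Then
$N\psi\to\frac12u\cdot\Sigma u$. By Lemmas~\ref{lem:max} and
\ref{lem:collisions}, the right-hand side has second moment $O(N^{-1/2})$.
This is summable over the cubes $N=j^3$, so the left-hand side tends to
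zero almost surely along them. Let $N(n)$ be the smallest cube not less
than $n$. Since $N(n)/n\to1$,
\[
  \hat\mu_n\bigl(u/\sqrt{N(n)}\bigr)\longrightarrow e^{-u\cdot\Sigma u/2}
  \qquad\text{almost surely.}
\]
By Fubini's theorem, almost surely this holds for Lebesgue-almost every
$u$. Dominated convergence and Fourier inversion then give convergence of
the integrals of all Schwartz functions, and hence weak convergence. Using
$N(n)/n\to1$ again, the image of $\mu_n$ under $x\mapsto x/\sqrt n$
converges weakly to $\mathcal N(0,\Sigma)$, almost surely.

\medskip\noindent
\emph{Step 3: back to the walk.} Given $U$, the position $X_{nL}$ is the
state at time $n$ of the chain with kernels $K_0,\dots,K_{n-1}$, while
$\mu_n$ is the law at time $n$ of the chain with kernels
$K_0^n,\dots,K_{n-1}^n$. At time $n'\coloneqq n-\lceil n^{1/4}\rceil$ the
$\ell^1$ distance between the laws of the two chains is at most
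\[
  \sum_{t<n'}\ \sum_{\norm x\le RLn}\norm{K_t(x,\cdot)-K_t^n(x,\cdot)}_1 .
\]
By \eqref{eq:K} this has expectation $O(n^{d+1}e^{-\alpha Ln^{1/4}})$,
which is summable. The distance therefore tends to zero almost surely. In
the remaining steps each chain moves by $O(n^{1/4})$. Thus the quenched law
of $X_{nL}/\sqrt n$ also converges to $\mathcal N(0,\Sigma)$ almost surely.
As the steps of $X$ are bounded, the theorem follows with
$\Phi=\mathcal N(0,\Sigma/L)$. \qed

\section{Logistic branching random walk: Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

We work with the rescaled population $\zeta=\lambda_0\eta$. Put
$R\coloneqq R_p+R_\lambda$, $a_0\coloneqq0$,
$a_z\coloneqq\lambda_{0z}/\lambda_0$ for $z\ne0$, and
$a\coloneqq\sum_za_z\le a^*$. For $u,v\ge0$ and $\zeta\in\R_+^{\Z^d}$ let
\[
  \varphi(u,v)\coloneqq u(m-u-v)^+,\qquad
  g(y;\zeta)\coloneqq\varphi\Bigl(\zeta(y),\sum_za_z\zeta(y+z)\Bigr),
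\]
and $G(x;\zeta)\coloneqq\sum_yp_{yx}g(y;\zeta)$. The function $\varphi$
takes values in $[0,m^2/4]$ and is $3$-Lipschitz in each variable. The
theorem only concerns the law of $\eta$, so we may realise the dynamics, as
in \cite{BD07}, by independent Poisson processes $U_{x,n}$ of rate one:
\begin{equation}
  \label{eq:flow}
  \zeta_{n+1}(x)=\lambda_0\,U_{x,n+1}\bigl(G(x;\zeta_n)/\lambda_0\bigr).
\end{equation}
Let $\mathcal G_n\coloneqq\sigma(U_{x,k}:x\in\Z^d,\,k\le n)$. The constant
profile $\bar\zeta\coloneqq(m-1)/(1+a)$ satisfies
$g(y;\bar\zeta)=\bar\zeta$. We write $(\zeta_n^s)_{n\ge s}$ for the
solution of \eqref{eq:flow} with $\zeta_s^s\equiv\bar\zeta$.

Put $M\coloneqq3m/4$, so that $m-1\le m^2/4<M<m$. Since
$\partial_u\varphi(m-1,0)=2-m\in(-1,1)$, we can fix $0<b<\rho<1$, depending
only on $m$, such that
\begin{equation}
  \label{eq:contraction}
  I\coloneqq[m-1-b,\,m-1+b]\subset(0,M)\quad\text{and}\quad
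  \abs{\partial_u\varphi}\le\rho-b\ \text{ on }I\times[0,b].
\end{equation}

\subsection{The deterministic system}

Without noise and without competition between different sites,
\eqref{eq:flow} becomes the map
$\Gamma\zeta(x)\coloneqq\sum_yp_{yx}\varphi_0(\zeta(y))$, where
$\varphi_0\coloneqq\varphi(\cdot,0)$. It preserves $[0,M]^{\Z^d}$. The next
lemma is a simple version of Lemma~7 and Theorem~2 in \cite{BD07}.

\begin{lemma}
  \label{lem:det}
  There is $T=T(m,p)\in\N$ with the following property. If
  $\zeta\in[0,M]^{\Z^d}$, $\zeta(y)\in I$ and $\norm{x-y}\le1$, then
  $\abs{\Gamma^T\zeta(x)-(m-1)}\le b/2$.
\end{lemma}

\begin{proof}
  Fix $m_1\in(1,m)$ and $c>0$ with $\varphi_0(u)\ge\min\{m_1u,c\}$ on
  $[0,M]$. By the local CLT for $p$, there is $n_0\ge1$ with
  $m_1^{n_0}p^{n_0}_{0z}\ge1$ for $\norm z\le1$. Choose
  $u_0\in(0,\min I]$ with $u_0m_1^{n_0}\le c$. If $\zeta(y)\ge u_0$,
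  induction gives $\Gamma^k\zeta(z)\ge u_0m_1^kp^k_{yz}$ for all $z$ and
  $k\le n_0$. In particular $\Gamma^{n_0}\zeta\ge u_0$ within distance one
  of $y$. Iterating,
  \[
    \Gamma^{jn_0}\zeta(z)\in J\coloneqq[u_0,M]\qquad\text{for }\norm{z-y}\le j .
  \]
  For $m\in(1,3)$ it is classical that every orbit of the logistic map
  $\varphi_0$ in $(0,m)$ converges to the attracting fixed point $m-1$. By
  compactness the convergence is uniform on $J$, so some iterate
  $\varphi_0^k(J)$ lies within $b/2$ of $m-1$. If a configuration takes
  values in an interval $J'$ within distance $R_p$ of $z$, then its image
  under $\Gamma$ lies in $\varphi_0(J')$ at $z$, because $\varphi_0(J')$ is
  convex. Hence $T\coloneqq(kR_p+1)n_0+k$ has the required property.
\end{proof}

We now fix $a^*=a^*(m,p)$, small enough for \cite[Corollary~4]{BD07} and
such that
\begin{equation}
  \label{eq:astar}
  0<a^*\le\min\{M-m^2/4,\ 3^{-T}b/10\}.
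\end{equation}
Below, ``$\lambda_0$ small'' means small in terms of $m$, $p$ and $R$, and
constants $C$ depend only on these three parameters.

\subsection{Comparison with oriented percolation}

Call $(x,n)$ \emph{open} if
\[
  \sup_{0\le u\le m^2/4}\abs{\lambda_0U_{z,k}(u/\lambda_0)-u}\le a^*
  \qquad\text{whenever }\norm{z-x}\le RT,\ n-T\le k\le n .
\]
Call it \emph{wet} if there is an infinite sequence of open sites
$(x_j,n-jT)$, $j\ge0$, with $x_0=x$ and $\norm{x_{j+1}-x_j}\le1$, and
\emph{dry} otherwise. These events belong to $\mathcal G_n$.

\begin{lemma}
  \label{lem:wet}
  If $(x,n)$ is wet and $s\le n$, then $\zeta_n^s(x)\in I$ and
  $\sum_za_z\zeta_n^s(x+z)\le b$.
\end{lemma}

\begin{proof}
  Put $j\coloneqq\min\{T,n-s\}$. Since $(x,n)$ is open and
  $\bar\zeta\le M$, we have $\zeta_k^s(z)\le M$ for $\norm{z-x}\le RT$ and
  $n-j\le k\le n$. As $aM\le b$, the second claim follows. We also get
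  \[
    \abs{\zeta_{k+1}^s(z)-\Gamma\zeta_k^s(z)}\le a^*+3aM\le10a^*
    \qquad\text{for }\norm{z-x}\le R(T-1),\ n-j\le k<n .
  \]
  The map $\Gamma$ has range $R$ and is $3$-Lipschitz in the supremum norm,
  so
  \[
    \abs{\zeta_n^s(x)-\Gamma^j\zeta_{n-j}^s(x)}
    \le10a^*\sum_{i=0}^{j-1}3^i\le b/2 .
  \]
  It remains to show that $\Gamma^j\zeta_{n-j}^s(x)$ is within $b/2$ of
  $m-1$. If $n-s\le T$, then $\zeta_{n-j}^s\equiv\bar\zeta$, and the
  distance is at most $3^T\abs{\bar\zeta-(m-1)}\le2\cdot3^Ta^*\le b/2$. If
  $n-s>T$, then $(x_1,n-T)$ is wet, and $\zeta_{n-T}^s(x_1)\in I$ by
  induction on $n-s$. Now apply Lemma~\ref{lem:det} to
  $\min\{\zeta_{n-T}^s,M\}$, which agrees with $\zeta_{n-T}^s$ within
  distance $RT$ of $x$.
\end{proof}

We quote two facts about percolation.
\begin{enumerate}[(P1)]
\item \cite[Theorem~0.0]{LSS97}. Given $k\in\N$ and $p_\omega<1$, every
  $k$-dependent $\{0,1\}$-valued field on $\Z^{d+1}$ whose marginals are
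  close enough to one stochastically dominates the i.i.d.\ field of density
  $p_\omega$.
\item \cite[Lemma~2.11]{BCD16}. In the i.i.d.\ model of
  Section~\ref{sec:perc}, any $j$ given sites with distinct time
  coordinates are all dry with probability at most $\delta(p_\omega)^j$,
  where $\delta(p_\omega)\to0$ as $p_\omega\to1$.
\end{enumerate}
Our field of open sites is $2RT$-dependent. By Doob's inequality, a site
fails to be open with probability at most $C\lambda_0$. Each residue class
of times modulo $T$ carries a copy of the oriented lattice of
Section~\ref{sec:perc}, and among any $j$ sites at least $j/T$ lie in one
class. Dryness is a decreasing event. So (P1) and (P2) show that for every
$\delta\in(0,1)$, if $\lambda_0$ is small (also in terms of $\delta$), then
\begin{equation}
  \label{eq:dry}
  \bP\bigl((x_1,n_1),\dots,(x_j,n_j)\text{ are all dry}\bigr)\le\delta^j
  \qquad\text{whenever }n_1<\dots<n_j .
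\end{equation}

\subsection{Forgetting the initial condition}

\begin{proposition}
  \label{prop:forget}
  If $\lambda_0$ is small, then for all $s\in\Z$, $r\ge0$ and $x\in\Z^d$,
  \[
    \bE\abs{\zeta_{s+r}^s(x)-\zeta_{s+r}^{s-1}(x)}^{1/2}
    \le2\lambda_0^{1/4}\rho^{r/4}.
  \]
\end{proposition}

\begin{proof}
  For $n\ge s$ put $D_n(x)\coloneqq\abs{\zeta_n^s(x)-\zeta_n^{s-1}(x)}$.
  Since $\zeta_s^{s-1}(x)$ has mean $\bar\zeta$ and variance
  $\lambda_0\bar\zeta$, we have $\bE D_s(x)\le2\sqrt{\lambda_0}$. Poisson
  processes are non-decreasing, so
  \[
    \bE[D_{n+1}(x)\mid\mathcal G_n]=\abs{G(x;\zeta_n^s)-G(x;\zeta_n^{s-1})}.
  \]
  If $(y,n)$ is wet, Lemma~\ref{lem:wet} and \eqref{eq:contraction} give
  \[
    \abs{g(y;\zeta_n^s)-g(y;\zeta_n^{s-1})}
    \le(\rho-b)D_n(y)+3\sum_za_zD_n(y+z).
  \]
  If it is dry, the same bound holds with the extra factor
  $A\coloneqq3/(\rho-b)$. Let $\chi_n(x)$ be the indicator that some
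  $(y,n)$ with $\norm{y-x}\le R$ is dry. Averaging over $y$ with the
  weights $p_{yx}$, we obtain
  \begin{equation}
    \label{eq:step}
    \bE[D_{n+1}(x)\mid\mathcal G_n]
    \le A^{\chi_n(x)}\sum_{\norm z\le R}w_zD_n(x+z),
  \end{equation}
  with deterministic $w_z\ge0$ of total mass $\rho-b+3a\le\rho$.

  To compensate for the factors $A$, define
  \[
    H_s\equiv0,\qquad
    H_{n+1}(x)\coloneqq\chi_n(x)+\max_{\norm z\le R}H_n(x+z).
  \]
  Then $H_{n+1}$ is $\mathcal G_n$-measurable. By \eqref{eq:step}, each
  time step multiplies $\sup_x\bE[A^{-H_n(x)}D_n(x)]$ by at most $\rho$.
  Thus
  \begin{equation}
    \label{eq:weighted}
    \bE\bigl[A^{-H_{s+r}(x)}D_{s+r}(x)\bigr]\le2\sqrt{\lambda_0}\,\rho^r .
  \end{equation}

  Define $\gamma>0$ by $A^\gamma=\rho^{-1/2}$. If $H_{s+r}(x)>\gamma r$,
  then some path of length $r$ from $x$, with steps of size at most $R$,
  has a dry site within distance $R$ at more than $\gamma r$ distinct
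  times. The path, the times and the dry sites can be chosen in at most
  $B^r$ ways, where $B\coloneqq2(2R+1)^{2d}$. Apply \eqref{eq:dry} with
  $\delta$ so small that $AB\delta^\gamma\le1$. As $H_{s+r}\le r$, we get
  \[
    \bE A^{H_{s+r}(x)}\le A^{\gamma r}+(AB\delta^\gamma)^r\le2\rho^{-r/2}.
  \]
  Combining this with \eqref{eq:weighted} by the Cauchy--Schwarz inequality
  proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\lambda_0\le1$ be small. The square root is subadditive, so by
Proposition~\ref{prop:forget} the limit
$\zeta_n(x)\coloneqq\lim_{s\to-\infty}\zeta_n^s(x)$ exists almost surely.
Recalling that $\zeta_n^n\equiv\bar\zeta$, we have for all $r\ge0$
\begin{equation}
  \label{eq:limit}
  \bE\abs{\zeta_n(x)-\zeta_n^{n-r}(x)}^{1/2}\le C\lambda_0^{1/4}\rho^{r/4},
  \qquad
  \bE\abs{\zeta_n^{n-r}(x)-\bar\zeta}^{1/2}\le C\lambda_0^{1/4}.
\end{equation}
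For $s<n$ the values $\zeta_n^s(x)$ lie in $\lambda_0\Z$, so they are
eventually constant as $s\to-\infty$. Hence $(\zeta_n)$ solves
\eqref{eq:flow}. It is adapted to $(\mathcal G_n)$ and commutes with
space-time shifts, so $\eta\coloneqq\zeta/\lambda_0$ is a stationary
logistic branching random walk. By Lemma~\ref{lem:wet} and \eqref{eq:dry},
$\bP(\zeta_0(0)>0)>0$. The event $\{\zeta_0\equiv0\}$ is invariant under
spatial shifts of the i.i.d.\ noise and therefore has probability zero.
Thus $\eta$ never dies out, and its marginal is $\bar\nu$ by
\cite[Corollary~4]{BD07}.

For any configuration $\zeta$ put
$\kappa[\zeta](x,y)\coloneqq p_{yx}g(y;\zeta)/G(x;\zeta)$, read as $p_{xy}$
if $G(x;\zeta)=0$. The kernel in \eqref{eq:lineage} is
$\kappa_n=\kappa[\zeta_{-n-1}]$. Set
\[
  \kappa_n^{(r)}\coloneqq\kappa\bigl[\zeta_{-n-1}^{-n-1-r}\bigr],
  \qquad U(x,n)\coloneqq U_{x,-n-1}.
\]
Then $\kappa_n^{(0)}=\kappa[\bar\zeta]=p$. Parts (i)--(iii) of
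Assumption~\ref{ass:general} hold because $p$ and $\lambda$ are symmetric
and translation invariant, and because $G(x;\zeta)$ and
$\kappa[\zeta](x,\cdot)$ depend on $\zeta$ only within distance $R$ of $x$.

For part (iv) we bound
$\Delta_r\coloneqq\bE\norm{\kappa_n(x,\cdot)-\kappa_n^{(r)}(x,\cdot)}_1$ in
two ways. First, for every configuration $\zeta$,
\[
  \norm{\kappa[\zeta](x,\cdot)-p(x,\cdot)}_1
  \le\min\Bigl\{2,\ \frac2{\bar\zeta}\sum_yp_{yx}\abs{g(y;\zeta)-\bar\zeta}\Bigr\}
  \le C\sum_{\norm{z-x}\le R}\abs{\zeta(z)-\bar\zeta}^{1/2}.
\]
By \eqref{eq:limit} this gives $\Delta_r\le C\lambda_0^{1/4}$. Second, for
$r\ge1$ the two rows agree unless the two configurations differ, and hence
differ by at least $\lambda_0$, at some site within distance $R$ of $x$. By
Markov's inequality and \eqref{eq:limit},
$\Delta_r\le C\lambda_0^{-1/4}\rho^{r/4}$, which is trivially true for
$r=0$ as well. Multiplying the powers $3/4$ and $1/4$ of the two bounds, we
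arrive at
\[
  \Delta_r\le C\lambda_0^{1/8}\rho^{r/16}.
\]
This is (iv) with $\alpha=\frac1{16}\log(1/\rho)$ and
$\varepsilon=C\lambda_0^{1/8}$. Since $\alpha$ and $C$ do not depend on
$\lambda_0$, Theorem~\ref{thm:general} applies once $\lambda^*$ is small
enough. Conditioning on the event $\{\eta_0(0)>0\}$, which has positive
probability, preserves the almost sure conclusion. \qed

\section{Oriented percolation: Proof of Theorem~\ref{thm:perc}}
\label{sec:proof-perc}

We need one more standard estimate \cite[Lemma~2.8]{BCD16}. There is
$C\ge1$ such that, for all $p_\omega$ close to one and all $r$, the
probability that a given site is dry although an open backward path of $r$
steps starts there is at most $Ce^{-r}$.

Take $p=\kappa_\rf$ and let $U(x,n)$ be the state of the site $(x,-n)$. For
$r\ge1$ let $\kappa_n^{(r)}(x,\cdot)$ be the conditional expectation of
$\kappa_n(x,\cdot)$ given the variables listed in
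Assumption~\ref{ass:general}(ii). Then (i)--(iii) hold. The $L^1$ error of
a conditional expectation is at most twice that of any other function of
the same variables. One such function is $\kappa_\rf(x,\cdot)$. Another is
obtained by treating a site as wet when an open backward path of $r$ steps
starts there. With (P2) for $j=1$, this gives for all $r\ge0$
\[
  \bE\norm{\kappa_n(x,\cdot)-\kappa_n^{(r)}(x,\cdot)}_1
  \le\min\bigl\{2\varepsilon_\rf+4\delta(p_\omega),\ 4(2R+1)^dCe^{-r}\bigr\}.
\]
The geometric mean of the two bounds yields (iv) with $\alpha=1/2$ and with
$\varepsilon\to0$ as $\varepsilon_\rf\to0$ and $p_\omega\to1$. Now apply
Theorem~\ref{thm:general}. \qed

\end{document}
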